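# Walking down to a Kähler–Einstein metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Podestà and Spiro classified a family of non-homogeneous compact Kähler manifolds of cohomogeneity one with Levi non-degenerate orbits, and showed that almost all of them are Kähler–Einstein. We give a short proof of both assertions. The classification is reduced to the list of Hermitian symmetric spaces. The metric is the limit of an explicit decreasing sequence of functions of one variable, and the only a priori estimate needed is one integration by parts.

## 1. Introduction

Following Podestà and Spiro [PS], we call *K-manifold* a compact connected Kähler manifold $M$ such that: (a) $b_1(M)=0$; (b) a compact connected semisimple Lie group $G$ acts almost effectively on $M$ by holomorphic isometries, and its regular orbits are hypersurfaces. The structure of these manifolds was determined in [HS] and [Ah], and they are a classical source of non-homogeneous Kähler–Einstein metrics (see [KS], [GC]). Our aim is an elementary proof of the main theorem of [PS], in the following slightly sharper form.

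**Main Theorem.**

1. *Let $M$ be a K-manifold which is not homogeneous as a complex manifold and has exactly one complex singular $G$-orbit $S$. Assume that $S$ is a divisor and that the regular orbits are Levi non-degenerate. Then $M$ is a homogeneous holomorphic bundle $G\times_{G_Q,\rho}F$ over a flag manifold $G/G_Q$, and up to a covering of $G$ it appears in Table 1.*
2. *Every manifold of Table 1, except n. 1 with $G=\mathrm{SU}_3$ and $F=\mathbb{CP}^2$, is Kähler–Einstein with positive first Chern class.*

| n. | $G$ | $G_Q$ | $F$ | $\rho(G_Q)$ | $\mathbb C^{r+1}$ |
|---|---|---|---|---|---|
| 1 | $\mathrm{SU}_n$, $n\ge3$ | $\mathrm S(\mathrm U_2\times \mathrm U_{n-2})$ | $Q^2$ or $\mathbb{CP}^2$ | $\mathrm{SO}_3$ | $S^2\mathbb C^2$ |
| 2 | $\mathrm{SU}_p\times \mathrm{SU}_q$, $p,q\ge2$, $p+q>4$ | $\mathrm S(\mathrm U_2\times \mathrm U_{p-2})\times \mathrm S(\mathrm U_2\times \mathrm U_{q-2})$ | $\mathbb{CP}^3$ | $\mathrm{SO}_4/\mathbb Z_2$ | $\mathbb C^2\otimes\mathbb C^2$ |
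| 3 | $\mathrm{SU}_n$, $n\ge5$ | $\mathrm S(\mathrm U_4\times \mathrm U_{n-4})$ | $\mathbb{CP}^5$ | $\mathrm{SO}_6/\mathbb Z_2$ | $\Lambda^2\mathbb C^4$ |
| 4 | $\mathrm{SO}_{10}$ | $\mathrm{SO}_2\times \mathrm{SO}_8$ | $\mathbb{CP}^7$ | $\mathrm{SO}_8/\mathbb Z_2$ | half-spin |
| 5 | $\mathrm E_6$ | $\mathrm{SO}_2\cdot \mathrm{Spin}_{10}$ | $\mathbb{CP}^9$ | $\mathrm{SO}_{10}/\mathbb Z_2$ | $\mathbb C^{10}$ |

**Table 1**

The last column is the orthogonal representation of $\mathfrak g_Q$ which defines $\rho$. The centre acts trivially, and in n. 2 each factor of $G$ contributes one $\mathbb C^2$. The fibre is either $\mathbb{CP}^r=\mathbb P(\mathbb C^{r+1})$ or the quadric $Q^r=\{[z_0:z]\mid z\cdot z=z_0^2\}$, $z\in\mathbb C^{r+1}$. These are the actions specified in [PS, Table A1]. The base may carry any of its invariant complex structures.

The statement in [PS] differs in two respects. Its table also allows $F=Q^7$ in n. 4 and $F=Q^9$ in n. 5, and we shall see that these do not occur. Its existence statement omits these two entries, and also n. 2 with $G=\mathrm{SU}_p\times\mathrm{SU}_2$, which is covered here. The one remaining exception is necessary (Remark 5.3).

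In [PS], part (1) rests on the structure theorem of [HS], on a separate study of the "extra-ordinary" actions, and on the classification of compact homogeneous CR manifolds [AS]. We keep only the first of these, in the form given by Akhiezer.

Part (2) is proved in [PS] by the method of [GC]: shooting on subintervals, several passages to the limit, a blow-up argument, and a partly computer-assisted evaluation of integrals. General existence criteria were found later. They are due to Guan (see [Gu]), to Delcroix [De1], who uses K-stability and [DS], and to Delcroix and Hultgren [DH], who use the continuity method. Closest to this note is the paper of Biquard and Delcroix [BD]. Our equation (4.3), the condition (5.1) and the statement of Proposition 5.2 are essentially a case of their Theorem 3.1. They prove it by a continuity method, with a $C^0$-estimate modelled on that of Wang and Zhu [WZ].

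We use none of these existence results. We iterate the equation, as in the Ricci iteration of Rubinstein [Ru] and Keller [Ke] (see also [DR], [Hu]). The observation which seems to be new is that here the iteration is *pointwise monotone*, and that monotonicity by itself yields the required bound.

Section 2 recalls the structure theorem and expresses Levi non-degeneracy in terms of roots. Section 3 proves (1). In Section 4 we derive the Einstein equation and its boundary conditions, and in Section 5 we solve it. The Appendix checks one numerical inequality, by hand and for all cases at once.

As for notation, Lie algebras are denoted by gothic letters, $C_{\mathfrak g}(\cdot)$ is the centralizer in $\mathfrak g$, and $\hat X$ is the vector field on $M$ induced by $X\in\mathfrak g$. The coroot of a root $\beta$ is $\beta^\vee$. Simple roots $\alpha_i$ and standard weights $e_i$ are numbered as in Bourbaki.

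## 2. Basic facts on K-manifolds

In Sections 2 and 3, $M$ satisfies the hypotheses of part (1).

### 2.1 The action of the complexified group

The following is well known (cf. [HS]).

**Proposition 2.1.** *$M$ is projective, and $G^{\mathbb C}$ acts on it algebraically, with the two orbits $S$ and $M\setminus S$.*

*Proof.* Since $M$ is compact, $G^{\mathbb C}$ acts holomorphically. The points where the fields $\hat X$ do not span $TM$ over $\mathbb C$ form a $G$-invariant analytic set. This set contains $S$ and no regular point. Its components are therefore complex singular orbits, so it equals $S$. The connected set $M\setminus S$ is then a single $G^{\mathbb C}$-orbit.

A holomorphic 2-form $\eta$ is harmonic, hence $G$-invariant. The constants $\eta(\hat X,\hat Y)$ define an invariant skew form on the semisimple algebra $\mathfrak g$, so they vanish and $\eta=0$. By Kodaira's theorem $M$ is projective. Since $b_1(M)=0$, the group $G^{\mathbb C}$ preserves the isomorphism class of a very ample line bundle. It thus acts through a projective representation, which is algebraic because $G^{\mathbb C}$ is semisimple. ∎

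### 2.2 The structure theorem

The next result is due to Akhiezer [Ah], and independently to Huckleberry and Snow [HS]. It does not involve the Levi form. The weights are tabulated in [Ti, Table 5.10] and [BL, §1.1].

**Theorem 2.2.** *Let $G^{\mathbb C}$ act on a smooth projective variety $M$ with two orbits, one of which is a divisor $S$. Then $M=G^{\mathbb C}\times_PF$, where $P$ is a parabolic subgroup whose radical acts trivially on $F$.*

*Put $G_Q=G\cap P$, and let $\mathfrak g_F$ be the ideal of $\mathfrak g_Q$ complementary to the kernel of the action on $F$. Let $T\subset G_Q$ be a maximal torus. For a suitable $T$-fixed point $o\in S\cap F$, let $\gamma$ be the weight of $T$ on $T_oM/T_oS$, and put $K=G_o$. Then one of the following holds.*

(a) *The triple $(\mathfrak g_F,F,\gamma)$ is in Table 2.*

| $\mathfrak g_F$ | $F$ | $\gamma$ |
|---|---|---|
| $\mathfrak{so}_{r+1}$, $r\ge2$ | $Q^r$; $\mathbb{CP}^r$ | $e_1$; $2e_1$ |
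| $\mathfrak{so}_7$, spin action | $Q^7$; $\mathbb{CP}^7$ | a multiple of $e_1+e_2+e_3$ |
| $\mathfrak{su}_k$, $k\ge3$ | $\mathbb{CP}^{k-1}\times\mathbb{CP}^{k-1}$ | $e_1-e_k$ |
| $\mathfrak{sp}_k$, $k\ge3$ | $\mathrm{Gr}_2(\mathbb C^{2k})$ | $e_1+e_2$ |
| $\mathfrak f_4$ | $\mathrm E_6/\mathrm{SO}_2\cdot\mathrm{Spin}_{10}$ | a short root |
| $\mathfrak g_2$ | $Q^6$; $\mathbb{CP}^6$ | a multiple of a short root |

**Table 2**

(b) *$F\setminus S$ is not affine, and $(\mathfrak g_F,\gamma)$ is $(\mathfrak{so}_{2k+1},e_1)$ with $k\ge2$, or $(\mathfrak{sp}_k,e_1+e_2)$ with $k\ge3$, or $(\mathfrak g_2,\alpha_1+\alpha_2)$. The simple roots of $\mathfrak k\cap\mathfrak g_F$ are then, respectively, $\{\alpha_2,\dots,\alpha_{k-1}\}$, $\{\alpha_3,\dots,\alpha_k\}$ and $\emptyset$.*

We write $R$ for the root system of $(G,T)$, and $R'\subset R$ for the set of roots which are not roots of $G_Q$. The roots of the nilradical of $\operatorname{Lie}P$ form the subset $R'_+\subset R'$.

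### 2.3 The Levi form of a regular orbit

**Lemma 2.3.** *Every $\beta\in R$ with $\langle\gamma,\beta^\vee\rangle=0$ is a root of $K$.*

*Proof.* The group $K$ acts on the normal line to $S$ at $o$ by a character with differential $\gamma$. Hence the vector $Z_\gamma\in\mathfrak t$ dual to $\gamma$, for an invariant inner product on $\mathfrak g$, is central in $\mathfrak k$. By the slice theorem, a regular orbit near $S$ is $G/L$, where $L$ is the kernel of this character.

We first recall a standard criterion (cf. [BW], [AS]). At the base point of $G/L$, the complex tangent hyperplane is $\mathfrak m=(\mathfrak l+\mathbb RZ)^\perp$, for some non-zero $Z\in\mathfrak l^\perp$ commuting with $\mathfrak l$. Levi non-degeneracy means that the form $(X,Y)\mapsto (Z,[X,Y])$ is non-degenerate on $\mathfrak m$. The kernel of this form on $\mathfrak g$ is $C_{\mathfrak g}(Z)$, which contains $\mathfrak l+\mathbb RZ$. So $C_{\mathfrak g}(Z)=\mathfrak l+\mathbb RZ$, and this has the same dimension as $\mathfrak k$.

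Now $\mathfrak l$ contains the hyperplane $\mathfrak t_0=\ker\gamma$ of $\mathfrak t$, so $Z\in C_{\mathfrak g}(\mathfrak t_0)\cap\mathfrak t_0^\perp$. This space is either $\mathbb RZ_\gamma$ or, if some root is proportional to $\gamma$, a subalgebra $\mathfrak{su}_2$ containing $Z_\gamma$. In both cases $Z$ is conjugate to a multiple of $Z_\gamma$. Thus $\dim C_{\mathfrak g}(Z_\gamma)=\dim\mathfrak k$, and so $C_{\mathfrak g}(Z_\gamma)=\mathfrak k$. ∎

## 3. K-manifolds with Levi non-degenerate orbits

**Theorem 3.1.** *$M$ is one of the manifolds of Table 1.*

*Proof.* Lemma 2.3 excludes the three cases of Theorem 2.2 (b): take $\beta=\alpha_k$, $\alpha_1$ and $3\alpha_1+\alpha_2$, respectively. So $F$ is in Table 2. All these $F$ are homogeneous, hence $M\ne F$ and $R'\neq\emptyset$. Since $K\subset G_Q$, the same lemma gives
$$\langle\gamma,\beta^\vee\rangle\ne0\qquad\text{for all }\beta\in R'.\tag{3.1}$$

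This is a condition on coroots. We therefore pass to the compact semisimple algebra $\check{\mathfrak g}$ with root system $R^\vee$, which only interchanges the types B and C. Let $\check{\mathfrak g}_F\subset\check{\mathfrak g}_Q$ be the subalgebras corresponding to $\mathfrak g_F\subset\mathfrak g_Q$. Then $\gamma$ lies in the Cartan subalgebra of $\check{\mathfrak g}_F^{\mathbb C}$. Condition (3.1) says that no weight of the non-zero $\check{\mathfrak g}_F$-module $V=(\check{\mathfrak g}/\check{\mathfrak g}_Q)^{\mathbb C}$ vanishes on $\gamma$.

The weights of an irreducible module include either $0$ or a whole Weyl orbit of minuscule weights [Bo, Ch. VIII, §7]. So each irreducible summand of $V$ contains a minuscule orbit, no element of which vanishes on $\gamma$. We write $x_i$ for the value of a weight on $e_i$ and go through Table 2.

- For $\mathfrak g_F=\mathfrak f_4$ or $\mathfrak g_2$ there are no minuscule weights.
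- For $\mathfrak g_F=\mathfrak{su}_k$, $k\ge3$, the $x_i$ take only two values, so each minuscule orbit has an element with $x_1=x_k$.
- For $\mathfrak g_F=\mathfrak{sp}_k$, the only minuscule orbit is $(\pm\frac12,\dots,\pm\frac12)$, and it has an element with $x_1+x_2=0$.
- For $\mathfrak g_F=\mathfrak{so}_{r+1}$, $r\ge3$, the orbit of $(1,0,\dots,0)$ has an element with $x_1=0$. The only other minuscule orbits are the half-spin ones, for $r+1$ even.

Three possibilities remain:

(i) $\mathfrak g_F=\mathfrak{so}_3$, and every summand of $V$ contains the weights of $\mathbb C^2$;

(ii) $\mathfrak g_F=\mathfrak{so}_{2k}$ with $2k=r+1\ge4$, and every summand contains half-spin weights;

(iii) $\mathfrak g_F=\mathfrak{so}_7$ with the spin action, so $\check{\mathfrak g}_F=\mathfrak{sp}_3$, and every summand contains the weights of $\mathbb C^6$.

In each case the central element $-1$ of $\mathrm{SU}_2$, $\mathrm{Spin}_{2k}$ or $\mathrm{Sp}_3$ acts as $-\mathrm{Id}$ on $V$, and it acts trivially on $\check{\mathfrak g}_Q$. Since $\check{\mathfrak g}_Q$ is the centralizer of a torus, *the pair $(\check{\mathfrak g},\check{\mathfrak g}_Q)$ is Hermitian symmetric.*

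Moreover, every simple ideal of $\check{\mathfrak g}$ contains a simple ideal of $\check{\mathfrak g}_F$. Otherwise it would be fixed by $-1$, and so lie in $\check{\mathfrak g}_Q$. The corresponding ideal of $\mathfrak g$ would then act trivially on $M$.

The irreducible Hermitian symmetric pairs, with the isotropy representations of the semisimple parts of their isotropy algebras, are [He, Ch. X]
$$\begin{gathered}
(\mathfrak{su}_{a+b};\ \mathfrak{su}_a\oplus\mathfrak{su}_b,\ \mathbb C^a\otimes\mathbb C^b),\qquad
(\mathfrak{so}_{m+2};\ \mathfrak{so}_m,\ \mathbb C^m)_{m\ge5},\qquad
(\mathfrak{so}_{2m};\ \mathfrak{su}_m,\ \Lambda^2\mathbb C^m)_{m\ge5},\\
(\mathfrak{sp}_m;\ \mathfrak{su}_m,\ S^2\mathbb C^m)_{m\ge2},\qquad
(\mathfrak e_6;\ \mathfrak{so}_{10},\ \mathbb C^{16}),\qquad
(\mathfrak e_7;\ \mathfrak e_6,\ \mathbb C^{27}).
\end{gathered}$$
No isotropy algebra has an ideal $\mathfrak{sp}_3$, so (iii) is impossible. Case (i) occurs only in the first family with $a=2$, which gives n. 1. Case (ii) with $k\ge3$ occurs only three times:

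- for $\mathfrak{so}_6=\mathfrak{su}_4$ in the first family, which gives n. 3;
- for $\mathfrak{so}_8$ in the second family, after a triality, which gives n. 4;
- for $\mathfrak{so}_{10}\subset\mathfrak e_6$, which gives n. 5.

Finally let $\mathfrak g_F=\mathfrak{so}_4=\mathfrak{su}_2\oplus\mathfrak{su}_2$. If both summands lay in one simple ideal, the isotropy representation would be the vector representation $\mathbb C^2\otimes\mathbb C^2$, which is excluded. So $\check{\mathfrak g}$ has two simple ideals, each either equal to $\mathfrak{su}_2$ or as in case (i). This gives n. 2, with $p+q>4$ because $V\neq0$.

All the algebras found are simply laced, so $(\mathfrak g,\mathfrak g_Q)\cong(\check{\mathfrak g},\check{\mathfrak g}_Q)$. In nn. 2–5 we have $\langle e_1,\beta^\vee\rangle=\pm\frac12$ for $\beta\in R'$. Hence $e_1$ is not a weight of $T$, so $\gamma=2e_1$ and $F=\mathbb{CP}^r$. ∎

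## 4. The Einstein equation

From now on $M=G^{\mathbb C}\times_PF$ is any manifold of Table 1. We choose $T$ so that it acts on $\mathbb C^{r+1}$ by the standard block rotations, and we put
$$N=r-1,\qquad \varepsilon=\begin{cases}1&\text{if }F=Q^r,\\2&\text{if }F=\mathbb{CP}^r,\end{cases}\qquad\lambda=N+\varepsilon,\qquad\kappa=\sum_{\beta\in R'_+}\beta .$$
Up to positive constant factors, the functions $x\mapsto\langle\kappa+xe_1,\beta^\vee\rangle$, $\beta\in R'_+$, come in pairs $a_j+x$, $a_j-x$. The numbers $a_j>0$ are listed in Table A1.

Our unknown is a volume form $\nu$. If its density in holomorphic coordinates is $e^{-\psi}$, we put $\operatorname{Ric}(\nu)=i\partial\bar\partial\psi$. If $\omega=\operatorname{Ric}(\nu)$ is positive and $\omega^{\dim_{\mathbb C} M}$ is a constant multiple of $\nu$, then $\omega$ is Kähler–Einstein with Einstein constant $1$.

### 4.1 Invariant volume forms

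The affine quadric $\Sigma=\{z\in\mathbb C^{r+1}\mid z\cdot z=1\}$ equals $F\setminus S$ if $F=Q^r$, and covers it twice if $F=\mathbb{CP}^r$. Define $t\ge0$ by $|z|^2=\cosh t$. The $\mathrm{SO}_{r+1}$-orbits in $\Sigma$ are the level sets of $t$, represented by the points
$$z(t)=(\cosh\tfrac t2,\ i\sinh\tfrac t2,\ 0,\dots,0).$$
Let $\Theta=dz_2\wedge\dots\wedge dz_{r+1}/z_1$ be the standard holomorphic volume form of $\Sigma$. The associated real volume form $|\Theta|^2$ is invariant under $\mathrm O_{r+1}(\mathbb C)$.

Given a function $u(t)$, we transport $e^{-u}|\Theta|^2$ to all fibres by $G$ and multiply it by the invariant volume form of $G/G_Q$. This gives a $G$-invariant volume form $\nu_u$ on $M\setminus S$.

**Lemma 4.1.** *The form $\nu_u$ extends to a smooth positive volume form on $M$, provided that*

(A) *$u$ is the restriction of a smooth even function on $\mathbb R$;*

(B) *$u-\lambda t$ is a smooth function of $y=e^{-\varepsilon t}$ on $[0,1[$.*

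*Proof.* A smooth even function is a smooth function of $t^2$ [Wh], hence of $\cosh t=|z|^2$. So (A) gives smoothness away from $S$.

In homogeneous coordinates, $(\cosh t)^{-\varepsilon}$ equals $|z_0|^2/|z|^2$ on $Q^r$ and $|z\cdot z|^2/|z|^4$ on $\mathbb{CP}^r$. It also equals $2^\varepsilon y(1+y^{2/\varepsilon})^{-\varepsilon}$. Hence $y$ is smooth on $F$ near $S$.

As a section of $K_F=\mathcal O(-\lambda)$, the form $\Theta$ is a constant multiple of $z_0^{-\lambda}$, respectively of $\pm(z\cdot z)^{-\lambda/2}$. So $(\cosh t)^{-\lambda}|\Theta|^2$ is the smooth positive volume form on $F$ corresponding to $|z|^{-2\lambda}$. By (B), $u-\lambda\log\cosh t$ is a smooth function of $y$, and the lemma follows. ∎

### 4.2 The Ricci form

The following formula is a special case of those in [De2], and its fibre part goes back to Stenzel [St]. We prove it directly.

**Lemma 4.2.** *Let $u$ be smooth for $t>0$. Around the point $z(t)\in F\subset M$, $t>0$, there are holomorphic coordinates with the following property. At that point, $\nu_u$ has density $e^{-u}$, up to a fixed constant, and $\operatorname{Ric}(\nu_u)$ is diagonal with entries*
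$$u'',\qquad\frac{u'}{\sinh t}\ \ (N\text{ times}),\qquad\langle\kappa+u'e_1,\beta^\vee\rangle\ \ (\beta\in R'_+).\tag{4.1}$$

*Proof.* On the fibre we use the coordinates $(\zeta,w)\in\mathbb C\times\mathbb C^N$ given by
$$z=\big(\sqrt{1-w\cdot w}\,\cosh\zeta,\ \ i\sqrt{1-w\cdot w}\,\sinh\zeta,\ \ w\big).$$
Then $\Theta=i\,d\zeta\wedge dw_1\wedge\dots\wedge dw_N$ and $\cosh t=|1-w\cdot w|\cosh(\zeta+\bar\zeta)+|w|^2$. So at $w=0$ the complex Hessian of $u(t)$ is diagonal, with entries $u''$ and $u'/\sinh t$.

Let $X\mapsto X^*$ be the antilinear map of $\mathfrak g^{\mathbb C}$ which is $-\mathrm{Id}$ on $\mathfrak g$. Choose root vectors with $E_{-\beta}^*=E_\beta$ and $[E_\beta,E_{-\beta}]=\beta^\vee$. On $M$ we use the chart
$$(X,z)\mapsto[e^X,z],\qquad X=\sum_{\beta\in R'_+}x_\beta E_{-\beta}.$$
Since $G^{\mathbb C}=GP$, there is a unique smooth decomposition $e^X=g\,e^Ae^Y$, with $g\in G$, $A\in i\mathfrak g_Q$ and $Y$ in the nilradical of $\operatorname{Lie}P$. It gives $e^{X^*}e^X=e^{Y^*}e^{2A}e^Y$. Note that $[X^*,X]\in i\mathfrak g_Q$, because $G/G_Q$ is symmetric. The Campbell–Hausdorff formula then yields
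$$Y=X^*+O(|X|^2),\qquad 2A=[X^*,X]+O(|X|^3).$$

Now $g$ preserves $\nu_u$, and $e^X$ acts on the chart as a translation. The element $e^Ae^Y$ acts on $F$ as $e^A$, which preserves $|\Theta|^2$. It acts on the tangent space of the base at the origin with determinant $e^{-\kappa(A)}$, where $\kappa$ is viewed as a character of $\mathfrak g_Q^{\mathbb C}$. Therefore the density of $\nu_u$ is $e^{-\psi}$, with $\psi=2\kappa(A)+u(t(e^Az))$.

The matrix of $A$ on $\mathbb C^{r+1}$ is Hermitian, so $|e^Az|^2=|z|^2+2\,\bar z\cdot Az+O(|X|^4)$. Hence
$$\psi=u(t)+\kappa([X^*,X])+\frac{u'(t)}{\sinh t}\ \bar z\cdot[X^*,X]z+O(|X|^3).\tag{4.2}$$
There is no term linear in $X$, so the mixed derivatives vanish at $X=0$.

For a skew matrix $H$ and $z=z(t)$ we have $\bar z\cdot Hz=iH_{12}\sinh t$. The linear form $H\mapsto iH_{12}$ equals $e_1$ on the Cartan subalgebra. Like $\kappa$, it is $T$-invariant and so vanishes on root vectors. Thus the quadratic part of (4.2) at $z(t)$ is $\sum\langle\kappa+u'e_1,\beta^\vee\rangle|x_\beta|^2$. ∎

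### 4.3 The differential problem

Assume that $a_j>\lambda$ for all $j$, and put
$$D(x)=x^NW(x),\qquad W(x)=C\prod_j(a_j^2-x^2),$$
where $C>0$ is chosen so that $\int_0^\lambda D=1$. The polynomial $W$ is even, and positive on $[-\lambda,\lambda]$.

**Theorem 4.3.** *Suppose that $u$ satisfies* (A) *and* (B), *and that for some constant $c>0$ and all $t>0$*
$$0<u'<\lambda,\qquad c\,u''D(u')=e^{-u}\sinh^Nt.\tag{4.3}$$
*Then $\omega=\operatorname{Ric}(\nu_u)$ is a Kähler–Einstein metric on $M$, and $c_1(M)>0$.*

*Proof.* By Lemma 4.1, $\nu_u$ and $\omega$ are smooth on $M$. By (4.3), the entries (4.1) are positive and their product is a constant multiple of $e^{-u}$. By $G$-invariance, on the dense set of regular points $\omega$ is positive and $\omega^{\dim_{\mathbb C} M}=C'\nu_u$, with $C'>0$ constant. By continuity, $\omega\ge0$ and this equation hold on all of $M$. Since $\nu_u$ vanishes nowhere, $\omega$ is positive everywhere. ∎

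## 5. Construction of the Kähler–Einstein metrics

**Theorem 5.1.** *Every manifold of Table 1, other than n. 1 with $G=\mathrm{SU}_3$ and $F=\mathbb{CP}^2$, is Kähler–Einstein with positive first Chern class.*

The theorem rests on the following proposition.

**Proposition 5.2.** *Suppose that $a_j>\lambda$ for all $j$, and that*
$$b:=\int_0^\lambda xD(x)\,dx>N.\tag{5.1}$$
*Then (4.3) has a solution satisfying* (A) *and* (B).

*Proof.* The function $\Phi(x)=\int_0^xD$ is an increasing homeomorphism of $[0,\lambda]$ onto $[0,1]$. Starting from the constant $f_0=\lambda$, define functions on $[0,\infty[$ by
$$m_k(t)=\exp\Big(-\int_0^tf_k\Big)\sinh^Nt,\qquad c_k=\int_0^\infty m_k,\qquad\Phi(f_{k+1}(t))=\frac1{c_k}\int_0^tm_k.\tag{5.2}$$
This is well defined. Indeed, if $f_k$ tends to $\lambda>N$ at infinity, then $m_k$ decays exponentially. So $c_k$ is finite, and $f_{k+1}$ increases continuously from $0$ to $\lambda$.

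**Claim 1.** *$f_{k+1}\le f_k$ for all $k$.*

This is clear for $k=0$. The inductive step is the monotone likelihood ratio comparison familiar from statistics. If $f_k\le f_{k-1}$, then $h=m_k/m_{k-1}$ is non-decreasing. So for $t>0$
$$\frac{\Phi(f_{k+1}(t))}{1-\Phi(f_{k+1}(t))}=\frac{\int_0^tm_k}{\int_t^\infty m_k}\le\frac{h(t)\int_0^tm_{k-1}}{h(t)\int_t^\infty m_{k-1}}=\frac{\Phi(f_k(t))}{1-\Phi(f_k(t))}.$$

**Claim 2.** *The sequence $c_k$ is bounded.*

Under the substitution $x=f_{k+1}(t)$ we have $c_kD(x)\,dx=m_k\,dt$. Also $m_k'=(N\coth t-f_k)\,m_k$, and $m_k$ vanishes at $0$ and at $\infty$. With Claim 1, these two facts give
$$b\,c_k=\int_0^\infty f_{k+1}m_k\,dt\le\int_0^\infty f_km_k\,dt=\int_0^\infty N\coth t\ m_k\,dt .$$
By (5.1) we can fix $\tau>0$ with $N\coth\tau<b$. We split the last integral at $\tau$ and use $m_k\le\sinh^Nt$ on $[0,\tau]$. This yields
$$b\,c_k\le\sinh^N\tau+(N\coth\tau)\,c_k,$$
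which proves the claim.

By Claim 1, the $f_k$ decrease to a function $f\ge0$. Put $u(t)=\int_0^tf$. The $m_k$ increase to $m=e^{-u}\sinh^Nt$. By monotone convergence and Claim 2, $c=\int_0^\infty m=\lim c_k$ is finite, and (5.2) becomes
$$\Phi(f(t))=\frac1c\int_0^tm.\tag{5.3}$$
So $f=u'$ is continuous and increases strictly from $0$ to $\lambda$. Differentiating (5.3) gives (4.3). It remains to check the boundary conditions, and both follow from (5.3).

**Claim 3.** *$u$ satisfies* (A).

Since $f(0)=0$, the even extension of $u$ is $C^1$. We have $\Phi=\phi^{N+1}$, where
$$\phi(x)=x\Big(\int_0^1s^NW(sx)\,ds\Big)^{1/(N+1)}$$
is odd and smooth, with $\phi'>0$ on $[-\lambda,\lambda]$. Taking roots in (5.3), we get for all $t\in\mathbb R$
$$\phi(u'(t))=t\,\Big(\frac1c\int_0^1e^{-u(st)}\Big(\frac{\sinh st}{t}\Big)^Nds\Big)^{1/(N+1)}.$$
The integral is positive, and $\sinh(st)/t$ is smooth in $(s,t)$. So if $u$ is $C^\ell$, the right-hand side is $C^\ell$, and $u$ is $C^{\ell+1}$. Hence $u$ is smooth.

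**Claim 4.** *$u$ satisfies* (B).

Since $f\to\lambda>N$, the function $m$ decays exponentially. By (5.3) and $\Phi'(\lambda)>0$, so does $\lambda-f$. Hence $v=u-\lambda t$ has a finite limit at infinity, and is a continuous function of $y=e^{-\varepsilon t}\in[0,1[$. In this variable $m=2^{-N}y\,e^{-v}(1-y^{2/\varepsilon})^N$, so (5.3) reads
$$1-\Phi(f)=y\,I(y),\qquad I(y)=\frac1{2^N\varepsilon c}\int_0^1e^{-v(sy)}\big(1-(sy)^{2/\varepsilon}\big)^Nds.$$
Write $\lambda-\Phi^{-1}(1-\xi)=\xi\,\chi(\xi)$, with $\chi$ smooth on $[0,1[$. Since $\lambda-f=\varepsilon y\,dv/dy$, we obtain for $0<y<1$
$$\varepsilon\,\frac{dv}{dy}=I(y)\,\chi\big(yI(y)\big).$$
Recall that $2/\varepsilon$ is an integer. So if $v$ is $C^\ell$ on $[0,1[$, the right-hand side is $C^\ell$ there, and $v$ is $C^{\ell+1}$. Hence $v$ is smooth. ∎

*Proof of Theorem 5.1.* The Appendix shows that the hypotheses of Proposition 5.2 hold for all these manifolds. Theorem 4.3 then applies. ∎

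Theorems 3.1 and 5.1 together are the Main Theorem.

**Remark 5.3.** The excluded manifold, for which $a_1=\lambda=3$, has no Kähler–Einstein metric. It carries a semisimple algebra of holomorphic vector fields, so by Bochner's theorem such a metric would have positive Ricci form. Averaging the logarithm of its volume form over $G$ would give a smooth volume form $\nu_u$ on $M$ with $\operatorname{Ric}(\nu_u)>0$. Then $u''>0$ and $u-\lambda t$ is bounded, so $u'\to3$. Hence one of the last entries of (4.1) tends to $0$ as $z(t)$ tends to a point of $S$. This is impossible, because the coordinate fields $\partial/\partial x_\beta$ do not vanish there.

## Appendix

We first compute the $a_j$. In n. 1, $e_1$ is the root of $\mathfrak{su}_2$, and $\langle e_1,\beta^\vee\rangle=\pm1$ for $\beta\in R'_+$. In nn. 2–5 the roots of $R'_+$ restrict to half-spin weights of $\mathfrak{so}_{r+1}$, so $\langle e_1,\beta^\vee\rangle=\pm\frac12$. The two signs occur equally often on each irreducible factor of $G/G_Q$.

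The system $R$ is simply laced, and a sum of two roots of $R'_+$ is never a root. So $\langle\kappa,\beta^\vee\rangle$ equals $2$ plus the number of other roots of $R'_+$ not orthogonal to $\beta$. This is $n$ for a Grassmannian of $\mathrm{SU}_n$, $2+6$ in n. 4, and $2+10$ in n. 5.

These values give Table A1, where
$$\sigma=\sum_j\frac{\lambda^2}{a_j^2-\lambda^2}.$$

| n. | $F$ | $N$ | $\lambda$ | $a_j$ (multiplicity) | $\sigma$ |
|---|---|---|---|---|---|
| 1 | $Q^2$ | 1 | 2 | $n$ $\ (n-2)$ | $\frac4{n+2}$ |
| 1, $n\ge4$ | $\mathbb{CP}^2$ | 1 | 3 | $n$ $\ (n-2)$ | $\frac{9(n-2)}{n^2-9}\le\frac{18}7$ |
| 2 | $\mathbb{CP}^3$ | 2 | 4 | $2p$ $\ (p-2)$, $\ 2q$ $\ (q-2)$ | $\le\frac4{p+2}+\frac4{q+2}$ |
| 3 | $\mathbb{CP}^5$ | 4 | 6 | $2n$ $\ (2n-8)$ | $\frac{18(n-4)}{n^2-9}<\frac{18}{n+3}$ |
| 4 | $\mathbb{CP}^7$ | 6 | 8 | $16$ $\ (4)$ | $\frac43$ |
| 5 | $\mathbb{CP}^9$ | 8 | 10 | $24$ $\ (8)$ | $\frac{200}{119}$ |

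**Table A1**

Every $a_j$ which occurs exceeds $\lambda$. Also $\sigma<1$ in the first row, and $\sigma<3$ in all rows.

To check (5.1), integrate the derivative of $x(\lambda-x)D(x)$ over $[0,\lambda]$, and use $x^2(\lambda-x)\le\frac4{27}\lambda^3$. This gives
$$(N+2)\,b=(N+1)\lambda-\int_0^\lambda\sum_j\frac{2x^2(\lambda-x)}{a_j^2-x^2}\,D(x)\,dx\ \ge\ \lambda\Big(N+1-\frac{8\sigma}{27}\Big).$$
If $F=\mathbb{CP}^r$, then $\lambda=N+2$ and $\sigma<3$, so $b>N+\frac19$. If $F=Q^2$, then $N=1$, $\lambda=2$ and $\sigma<1$, so $b>\frac{92}{81}>1$. Thus (5.1) holds in every case.
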